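\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Error-Correcting Gray Codes for Rank Modulation\\
with Asymptotically Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gray code for rank modulation is a cycle of permutations in which each one is
obtained from its predecessor by a push-to-the-top operation. Snake-in-the-box
codes are the Gray codes of minimum distance two. We consider Gray codes of
large minimum distance $d$, and prove that the Gray property costs
asymptotically nothing. In the Kendall's $\tau$-metric on $S_n$, the optimal
redundancy of Gray codes is $1+o(1)$ times that of unrestricted codes whenever
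$d\to\infty$ and $n-d\to\infty$. This nearly exhausts the possible range of
growing distances, since for $d\ge n-1$ a Gray code has at most $n$ codewords.
In the $\ell_\infty$-metric, the largest Gray code is within a factor
$e^{o(n)}$ of the largest code, uniformly over all distances. The proofs start
from an arbitrary optimal code and use nothing about its structure. Hence they
apply also where the optimal redundancy is unknown, and every lower bound on the
size of permutation codes carries over to Gray codes, up to these error terms.
\end{abstract}

\section{Introduction}

In the \emph{rank modulation} scheme for flash memories~\cite{JMSB}, a group of
$n$ cells stores a permutation, namely the list of the cells from the most
charged to the least charged. Charge is easy to add and expensive to remove.
The basic writing operation is therefore \emph{push-to-the-top}, which raises
one cell above all the others. For example, pushing the third entry of
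$[2,4,1,3]$ gives $[1,2,4,3]$. A \emph{Gray code} is a cycle of distinct
permutations, each obtained from the previous one by such an operation. It lets
the group act as one logical cell, with as many levels as there are codewords.

Stored permutations are subject to errors, which are usually measured in the
Kendall's $\tau$-metric~\cite{JSB,BaMa} or in the
$\ell_\infty$-metric~\cite{TaSc,KLTT}. One would like a code that is both a Gray
code and an error-correcting code. These requirements pull in opposite
directions: an error-correcting code is a sparse set, while every codeword of a
Gray code must have another codeword among its $n-1$ possible successors. The
basic question is how much is lost by asking for both.

Most of the work on this question concerns minimum distance two, where the
codes are called \emph{snake-in-the-box codes}. They were introduced for rank
modulation by Yehezkeally and Schwartz~\cite{YS12}. For the Kendall's
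$\tau$-metric and odd $n$, Horovitz and Etzion~\cite{HoEt} constructed such
codes containing a constant fraction of $S_n$, and conjectured that size
$n!/2-n+2$ is attainable. Zhang and Ge~\cite{ZhGe} proved this, and
Holroyd~\cite{Hol} reached the upper bound $n!/2$ for all odd $n\ge7$.
Asymptotically optimal codes for even $n$ are given in~\cite{YS17}. Thus, at
Kendall distance two the Gray property is essentially free. We are not aware of
published constructions of large Gray codes that correct Kendall errors. For
the $\ell_\infty$-metric, snakes were constructed in~\cite{YS12,WaFu}, and Gray
codes of any distance in~\cite{YS17}. The latter have size about
$((k+1)!/2)^{d}$ for $n=kd$, which is in general exponentially smaller than the
upper bound $n!/(d!)^{k}$ of~\cite{TaSc}. It was not known whether the Gray
property is responsible for any part of this gap.

We answer the question for all growing distances, in both metrics. Let
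$A_K(n,d)$ be the largest size of a code in $S_n$ with minimum Kendall distance
at least $d$, and let $G_K(n,d)$ be the largest size of such a code which is
also a Gray code. Define $A_\infty(n,d)$ and $G_\infty(n,d)$ in the same way.
We prove in Theorem~\ref{thm:kendall} that
\begin{equation}\label{eq:mainK}
\ln\frac{n!}{G_K(n,d)}=(1+o(1))\ln\frac{n!}{A_K(n,d)}
\qquad\text{whenever } d\to\infty \text{ and } n-d\to\infty ,
\end{equation}
and in Theorem~\ref{thm:infty} that
\begin{equation}\label{eq:mainI}
G_\infty(n,d)\ge A_\infty(n,d)\,e^{-o(n)}
\qquad\text{uniformly for } 1\le d\le n-1 .
\end{equation}
A push from position $i$ has Kendall length $i-1$. Hence $G_K(n,d)\le n$ for
$d\ge n-1$, although $A_K(n,n)\ge n!/4^n$, so~\eqref{eq:mainK} holds almost up
to the point where Gray codes cease to exist. For $d\le 10^{-4}n$ our codes for
the Kendall's $\tau$-metric only ever push one of the three lowest cells. For
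bounded $d$ our method gives $G_K(n,d)\ge A_K(n,d)/n^{O(\sqrt d)}$, which is
weaker than~\eqref{eq:mainK}. The results are existence theorems, and we do not
give efficient encoders.

The right-hand side of~\eqref{eq:mainK} is not known asymptotically when, for
example, $d$ is proportional to $n$. So we cannot rely on any algebraic
structure of optimal codes. Instead, we set aside a few labels as a
\emph{register}. The rest of the permutation holds a codeword of an optimal
code, and is merely rotated while the register labels run through a very large
number of orders. The codeword then has to be replaced only rarely. On these
occasions the register can afford to hold a long tag, which protects the
intermediate permutations.

Several ingredients come from earlier work. Viewing a Gray code as the sequence
of windows of one long word is the idea behind shorthand universal
cycles~\cite{HRW}. Synchronization markers, Gray orderings of the data, and the
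local lemma are used for robust positioning sequences in~\cite{BeKo}. Words with
a repeated symbol are used for systematic permutation codes in~\cite{BYEB}.
Residue-class codes and interleaving for the $\ell_\infty$-metric are
from~\cite{TaSc,KLTT}.

The paper proceeds as follows. Section~\ref{sec:pre} fixes notation and collects
known facts. Section~\ref{sec:frame} sets up the framework for the Kendall's
$\tau$-metric. Section~\ref{sec:neck} converts an optimal code into a code of
necklaces, and Section~\ref{sec:kendall} uses it to prove~\eqref{eq:mainK}.
Section~\ref{sec:infty} proves~\eqref{eq:mainI}. Section~\ref{sec:conc} lists
open problems.

\section{Preliminaries}\label{sec:pre}

We write a permutation $\pi\in S_n$ as $[a_1,\dots,a_n]$ and call its entries
\emph{labels}. For $2\le i\le n$, the \emph{push} $t_i$ maps it to
\[
[a_i,a_1,\dots,a_{i-1},a_{i+1},\dots,a_n].
\]
This is right multiplication by a fixed permutation, also denoted by $t_i$.
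All Gray codes in this paper are cyclic. The minimum distance of a Gray code is
taken over all pairs of distinct codewords, consecutive ones included. The
\emph{redundancy} of a code $C\subseteq S_n$ is $\ln(n!/|C|)$.

The \emph{Kendall distance} $d_K(\pi,\sigma)$ is the least number of adjacent
transpositions that turn $\pi$ into $\sigma$. It equals the number of
\emph{inverted} pairs, that is, pairs of labels whose orders in $\pi$ and
$\sigma$ differ. It is unchanged by renaming the labels, and it does not
increase when some labels are deleted from both permutations.
Following~\cite{YS12,YS17}, the \emph{$\ell_\infty$-distance} is
$d_\infty(\pi,\sigma)=\max_i|\pi(i)-\sigma(i)|$.

We use three elementary facts about the Kendall's $\tau$-metric.
\begin{itemize}
\item[(F1)] At most $\binom{n+d}{d}$ permutations are at distance less than $d$
from a given one. This follows by counting inversion vectors.
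\item[(F2)] If $n'\le n$, then $A_K(n',d)/n'!\ge A_K(n,d)/n!$. To see this,
keep the codewords with the most frequent suffix of length $n-n'$.
\item[(F3)] For $3\le d\le n$ we have
$\ln(n!/A_K(n,d))=\Omega(d\ln(en/d))$. Indeed, there are $\lfloor n/2\rfloor$
disjoint adjacent transpositions, so a ball of radius $\lfloor(d-1)/2\rfloor$
contains at least $\binom{\lfloor n/2\rfloor}{\lceil d/8\rceil}$ permutations.
\end{itemize}
We also use two classical theorems.
\begin{itemize}
\item \emph{The local lemma} (see~\cite{MoRe}). Let finitely many bad events be
determined by independent random variables. Suppose that for each bad event,
the probabilities of the bad events that share a variable with it, itself
included, sum to at most $1/4$. Then with positive probability no bad event
occurs.
\item \emph{Sekanina's theorem}~\cite{Sek,Kar}. The vertices of a finite
connected graph can be ordered cyclically so that consecutive vertices are at
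distance at most three.
\end{itemize}

The next lemma separates codewords that are close in time.

\begin{lemma}\label{lem:lag}
Let $1\le j<p\le n$, and let $\sigma$ be obtained from $\pi$ by $j$ pushes, each
from a position that is at least $p$. Then the $j$ pushed labels are distinct,
they fill the first $j$ positions of $\sigma$ in reverse order, and
$d_K(\pi,\sigma)\ge p-1$.
\end{lemma}
\begin{proof}
A push moves any other label down by at most one position. Hence no label is
pushed twice, and none of the first $p-j$ labels of $\pi$ is pushed. Each of
these $p-j$ labels is inverted with each pushed label, and $j(p-j)\ge p-1$.
\end{proof}

\section{Framework for the Kendall's $\tau$-Metric}\label{sec:frame}

This section splits a permutation into two parts, and describes moves that
control the two parts independently. Until the end of
Section~\ref{sec:kendall}, $n$ is sufficiently large, and $m$ and $c$ are
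integers with
\begin{equation}\label{eq:par}
1\le c\le m/4,\qquad 8\le m\le n/2,\qquad 2\le d\le n-c-2 .
\end{equation}
We fix $m$ labels and call them \emph{register labels}. The other $q=n-m$
labels are \emph{data labels}. Put $N=n-c$ and $\mu=m-c$.

The \emph{register} of a permutation is the order of its register labels,
viewed as an element of $S_m$. Its \emph{shape} is the word obtained by
replacing every register label by a star~$*$. A permutation is \emph{regular} if
its shape ends with $c$ stars, and then the first $N$ letters of the shape form
its \emph{pattern}. So a pattern consists of the $q$ data labels and $\mu$
stars. A regular permutation is determined by its pattern and its register.

A \emph{necklace} is a pattern considered up to cyclic rotation. An
\emph{exchange} swaps two distinct, cyclically adjacent letters of a necklace.
Let $\partial(x,x')$ be the least number of exchanges that turn the necklace $x$
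into the necklace $x'$.

A \emph{register step} is one of the operations $t_{m-c},\dots,t_m$ applied to
the register. It is carried out by pushing one of the $c+1$ lowest register
labels. We use two moves between regular permutations.
\begin{itemize}
\item A \emph{plain move} changes the pattern from $(w,\beta)$ to $(\beta,w)$.
If $\beta$ is a data label, push it. If $\beta=*$, then the last $c+1$ entries
are register labels, and we push any one of them.
\item An \emph{exchange move} changes the pattern from $(w,\alpha,\beta)$ to
$(\beta,\alpha,w)$, where $\alpha\ne\beta$. If $\alpha$ is a data label, push it
and then make a plain move. If $\alpha=*$, push any one of the $c+1$ lowest
register labels, which are in positions $N-1,N+1,\dots,n$, and then push the
data label $\beta$.
\end{itemize}
These moves have the following properties.
\begin{itemize}
\item[(P1)] Every push is from a position that is at least $n-c-1$.
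\item[(P2)] A move that brings a star to the front makes exactly one register
step, and this step can be chosen freely. The other moves do not change the
register.
\item[(P3)] A plain move preserves the necklace. An exchange move performs one
exchange on it.
\end{itemize}

\begin{example}
Ignoring~\eqref{eq:par}, let $n=7$ and $c=1$, with register labels $5,6,7$. The
permutation $[1,5,2,3,6,4,7]$ has pattern $(1,*,2,3,*,4)$ and register
$[5,6,7]$. The exchange move with register step $t_3$ passes through
$[7,1,5,2,3,6,4]$ and ends at $[4,7,1,5,2,3,6]$. The new pattern is
$(4,*,1,*,2,3)$ and the new register is $[7,5,6]$.
\end{example}

As the example shows, the permutation in the middle of an exchange move need
not be regular. We assign to it the necklace reached at the end of the move.

\begin{lemma}\label{lem:proj}
Let $\pi$ and $\sigma$ occur in sequences of moves, with necklaces $x$ and $x'$.
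Then $\partial(x,x')\le d_K(\pi,\sigma)+2$. If both are regular, then
$\partial(x,x')\le d_K(\pi,\sigma)$.
\end{lemma}
\begin{proof}
One shape can be turned into the other by at most $d_K(\pi,\sigma)$ adjacent
transpositions. A shortest such sequence never transposes two stars. Its length
is therefore the Kendall distance of the two shapes with their stars numbered
from left to right. If both shapes end with $c$ stars, then deleting these stars
does not change that distance. This proves the second claim. An irregular
permutation in the middle of an exchange move has shape $(*,w,*,\beta,*^{c-1})$.
One adjacent transposition makes it regular with the assigned necklace, and the
first claim follows.
\end{proof}

\section{A Code of Necklaces}\label{sec:neck}

Plain moves run through all the rotations of a pattern, and rotation does not
preserve Kendall distances. In this section we show that a large part of any
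code keeps its distance under all rotations. Put
\[
H=4n(3n)^{5\sqrt d}.
\]

\begin{lemma}\label{lem:neck}
There is a set $\cX$ of necklaces with $\partial(x,x')\ge d$ for all distinct
$x,x'\in\cX$, whose size is at least
\begin{itemize}
\item[(a)] $A_K(q,d)/H$;
\item[(b)] $A_K(N,d)/(\mu!\,n^2H)$, provided that $d\le q/2$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with a set $\cC$ of patterns. For (a), take an optimal code on the data
labels and append $\mu$ stars to each codeword. For (b), take an optimal code on
the data labels and $\mu$ further labels. Keep the codewords in which these
$\mu$ labels have their most frequent relative order, and replace these labels
by stars. Let $\Theta(x)$ be the number of pairs in which a data label precedes
a star in $x$, and keep only the patterns with the most frequent value of
$\Theta$. In case (b) we then have $|\cC|\ge A_K(N,d)/(\mu!\,n^2)$, and distinct
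members of $\cC$ are at Kendall distance at least $d$ when their stars are
numbered from left to right.

\emph{Step 1: Thinning.} Delete the stars of a pattern, and cut the remaining
word into three consecutive \emph{blocks} of fixed lengths $\lfloor q/3\rfloor$
or $\lceil q/3\rceil$. The ordered triple of the label sets of the blocks is the
\emph{signature} of the pattern. Call two patterns \emph{near} if their
necklaces are at distance less than $d$.

The patterns near a given pattern $x$ have at most $H/4$ signatures. To see
this, place the data labels of $x$ on the cycle $\Z_q$ and perform fewer than
$d$ exchanges in place. The labels travel a total distance of less than $2d$.
There are $q$ choices for the starting point of the new word, and each choice
divides $\Z_q$ into three arcs. For every $i\ge1$, at most six positions are at
distance exactly $i$ from the complement of their arc. So if $j$ labels end in a
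new arc, then $j^2/12\le 2d$, and $j\le5\sqrt d$. The signature is determined by
the starting point, these labels, and their new arcs. This gives at most
$n(3n)^{5\sqrt d}$ possibilities.

Select each signature independently with probability $2/H$. Keep $x\in\cC$ if
its signature is selected and no other signature of a pattern near $x$ is
selected. This happens with probability at least $1/H$. Hence, for some outcome
we keep at least $|\cC|/H$ patterns, and any two kept patterns that are near
have the same signature. It remains to show that such patterns $x$ and $x'$ are
equal.

\emph{Step 2: Winding numbers.} Number the stars of $x$ from left to right. Fix
a sequence of fewer than $d$ exchanges that turns the necklace of $x$ into that
of $x'$, and let the stars carry their numbers along. Let
$p(u),p'(u)\in\{1,\dots,N\}$ be the positions of the letter $u$ in $x$ and in
$x'$. Give $u$ an integer coordinate, which starts at $p(u)$ and changes by
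$\pm1$ whenever $u$ moves around the cycle. Its final value has the form
\[
P(u)=p'(u)+s+Nw(u),
\]
where $s$ and $w(u)$ are integers and $s$ does not depend on $u$.

For $u\ne v$, let $\varphi(u,v)$ be the coordinate of $u$ minus that of $v$,
divided by $N$ and rounded down. The difference of the coordinates is never a
multiple of $N$. So $\varphi(u,v)$ changes only when $u$ and $v$ are exchanged
with each other, and then it changes by $\pm1$. Its initial and final values are
\begin{equation}\label{eq:phi}
-\mathbf 1[p(u)<p(v)]\qquad\text{and}\qquad
-\mathbf 1[p'(u)<p'(v)]+w(u)-w(v).
\end{equation}
Hence $u$ and $v$ are exchanged at least once if they are inverted and
$w(u)=w(v)$, and also if they are not inverted and $w(u)\ne w(v)$.

Consider the pairs of data labels with different values of $w$. Call such a pair
\emph{internal} if it lies in one block, and \emph{external} otherwise. Let $I$
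and $E$ be the numbers of these pairs, and put $a=\lceil q/3\rceil$. If
$\{u,v\}$ is internal and $z$ is one of the at least $q-a$ data labels in the
other blocks, then $\{u,z\}$ or $\{v,z\}$ is external. Each external pair arises
in this way at most $2(a-1)$ times. Since $2(a-1)\le q-a$, we get $I\le E$.

The signatures of $x$ and $x'$ agree, so no external pair is inverted. Thus all
the external pairs are exchanged, and so are all the inverted pairs of data
labels that are not internal. As $I\le E$, the number of exchanges is at least
the number of inverted pairs of data labels. In case (a) this gives $x=x'$.

\emph{Step 3: The stars.} Assume now that we are in case (b). Suppose that $w$
is not constant on the data labels. If $I>0$, then $E\ge q-a$ by the argument
above. If $I=0$, then $w$ is constant on each block, and
$E\ge\lfloor q/3\rfloor^2$. Either way $E\ge q/2\ge d$, which is impossible. So,
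after adjusting $s$, we have $w(u)=0$ for every data label $u$.

Sum $\varphi(u,v)$ over all data labels $u$ and all stars $v$.
By~\eqref{eq:phi}, the sum starts at $-\Theta(x)$ and ends at
$-\Theta(x')-q\sum_vw(v)$. Each exchange changes it by at most one. Since
$\Theta(x)=\Theta(x')$ and $d\le q$, we get $\sum_vw(v)=0$. Stars are never
exchanged with each other, so their final coordinates are increasing and lie in
an interval of length less than $N$. Thus the values $w(v)$ of the stars differ
by at most one. As their sum is zero, they all vanish.

Now $w$ is identically zero. Hence the stars of $x'$ are numbered from left to
right, and every inverted pair of letters is exchanged. The numbered words are
therefore at Kendall distance less than $d$, and $x=x'$.
\end{proof}

\section{A Construction for the Kendall's $\tau$-Metric}\label{sec:kendall}

In this section we first find a large network of well separated routes for the
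register. We then move the register through this network, while the necklace
visits all the members of $\cX$. Finally, we choose $m$ and $c$. Put
$V=\binom{m+d}{d}$, and assume in addition to~\eqref{eq:par} that
\begin{equation}\label{eq:cond}
(c+1)^{m/2}\ge n^{21}V
\qquad\text{and}\qquad
m!\ge n^{22}V(3n/d)^{28d}.
\end{equation}
In particular, $m$ is large.

\begin{lemma}\label{lem:route}
Let $D$ be a digraph whose underlying graph is simple and has maximum degree at
most three. Assume that $D$ has at most $m!/(n^{21}V)$ edges. Then we can assign
to each vertex $v$ an element $g_v\in S_m$, and to each edge $u\to v$ a
\emph{route} from $g_u$ to $g_v$ that consists of at least $n^4$ register steps,
such that the following hold.
\begin{itemize}
\item[(Q1)] If two edges have no common endpoint, then every element on one
route is at Kendall distance at least $d$ from every element on the other.
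\item[(Q2)] On the concatenated routes of two edges $u\to v\to z$, any two
elements that are at least $m/2$ steps apart are at Kendall distance at least
$d$.
\end{itemize}
\end{lemma}
\begin{proof}
By a \emph{random word} we mean a sequence of $n^4+B$ independent, uniformly
chosen register steps, where $B$ is an independent binomial variable with
parameters $n^9$ and $1/2$. We claim that its product takes each value in $S_m$
with probability at least $1/(2\,m!)$. This is the standard bound on mixing in
terms of the diameter~\cite{DiSa}, and we include the argument.

The quotient $t_mt_{m-1}^{-1}$ is an adjacent transposition, and its conjugates
by powers of $t_m$ include all the adjacent transpositions. So every $g\in S_m$
is a product of at most $m^3$ register steps and their inverses. For a function
$f$ on $S_m$, put $f_g(y)=f(yg)$. Let $Qf$ be the average of $(f+f_t)/2$ over
the $c+1$ register steps $t$. If $f$ has mean zero, then the average of
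$\|f-f_g\|_2^2$ over all $g$ is $2\|f\|_2^2$. By the triangle inequality, some
register step $t$ has $\|f-f_t\|_2^2\ge2m^{-6}\|f\|_2^2$. By convexity,
\[
\|Qf\|_2^2\le\|f\|_2^2-\frac1{4(c+1)}\sum_t\|f-f_t\|_2^2\le(1-m^{-7})\|f\|_2^2 .
\]
Thus $Q^{n^9}$ shrinks the norm of $f$ by a factor of at most
$e^{-m^2/2}\le1/(2\,m!)$. Taking $f$ to be a point mass minus its mean proves the
claim for $B$ steps, and $n^4$ further steps preserve it.

Choose the elements $g_v$ independently and uniformly. For each edge choose,
independently, a table that lists for every $g\in S_m$ a random word conditioned
to have product $g$. The route of $u\to v$ starts at $g_u$ and follows the entry
$g_u^{-1}g_v$ of its table. It has at most $n^{10}$ elements. Since
$g_u^{-1}g_v$ is uniform, the claim shows that each word is followed with at
most twice its probability as a random word. The word followed is independent of
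$g_u$.

Take two edges with no common endpoint, and let $u$ be the tail of the first.
Given the two words and the start of the second route, $g_u$ is uniform. By
(F1), this pair of edges violates (Q1) with probability at most $n^{20}V/m!$.

Take two edges $u\to v\to z$. Since $u\ne z$, the quotients $g_u^{-1}g_v$ and
$g_v^{-1}g_z$ are independent. At the cost of a factor of four, we may therefore
replace the two words by independent random words. Fix their lengths, and fix
two times that are at least $m/2$ steps apart. Condition on everything before
the last $\lceil m/2\rceil$ steps that precede the later time. By
Lemma~\ref{lem:lag}, applied in $S_m$ with $p=m-c$, different choices of these
steps give different elements. So the later element is at distance less than $d$
from the earlier one with probability at most $V(c+1)^{-m/2}$. Hence this pair of
edges violates (Q2) with probability at most $16n^{20}V(c+1)^{-m/2}\le16/n$.

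Each of these bad events depends on at most six variables, and each variable
affects at most three edges. The bad events that involve a given edge have total
probability at most $1/n+4\cdot16/n$. Since $18\cdot65/n\le1/4$, the local lemma
completes the proof.
\end{proof}

We now construct the code. Start with a set $\cX$ from Lemma~\ref{lem:neck}, and
enlarge it to a maximal set of necklaces with mutual distances at least $d$.
Every necklace is then within distance $d-1$ of $\cX$. Therefore, joining the
members of $\cX$ that are at distance at most $2d-1$ gives a connected graph. By
Sekanina's theorem we can write $\cX=\{x_1,\dots,x_M\}$ with
$\partial(x_i,x_{i+1})<6d$. For $i<M$, let $P_i$ be a shortest path of necklaces
from $x_i$ to $x_{i+1}$.

Say that two indices $i,i'<M$ \emph{conflict} if $P_i$ and $P_{i'}$ come within
distance $d+1$ of each other. In that case $\partial(x_i,x_{i'})\le14d$. The
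result of at most $14d$ exchanges is determined by the displacements of the $N$
letters, and these form an integer vector of $\ell_1$-norm at most $28d$. The
number of such vectors is at most
\[
\binom{2N+28d}{28d}\le(3n/d)^{28d}.
\]
Put $K=\lfloor(3n/d)^{28d}\rfloor+1$. Greedy coloring gives colors
$\kappa_1,\dots,\kappa_{M-1}\in\{1,\dots,K-1\}$ such that distinct conflicting
indices have different colors. Put $\kappa_0=\kappa_M=K$.

Let $L=\lfloor m!/(2n^{21}V)\rfloor$. The digraph $D$ consists of a path
$v_1\to v_2\to\dots\to v_L$ and, for each color $\kappa$, a \emph{return path}
\[
v_{L+1-\kappa}\to u_\kappa\to u'_\kappa\to v_\kappa
\]
through two new vertices. By~\eqref{eq:cond} we have $K\le L/4$. Hence $D$
satisfies the assumptions of Lemma~\ref{lem:route}, and we fix its routes.

Start at a regular permutation with necklace $x_1$ and register $g_{u'_K}$. For
$i=1,\dots,M$, perform the following two stages. In both stages the register
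steps are dictated by the routes, as (P2) allows.
\begin{itemize}
\item \emph{Stay $i$.} Using plain moves only, take the register along the path
\[
u'_{\kappa_{i-1}}\to v_{\kappa_{i-1}}\to\dots\to v_{L+1-\kappa_i}\to u_{\kappa_i}.
\]
The necklace is $x_i$ throughout.
\item \emph{Transfer $i$.} Take the register along the edge
$u_{\kappa_i}\to u'_{\kappa_i}$. If $i<M$, move the necklace along $P_i$ during
this stage. If $i=M$, end the stage at the initial pattern.
\end{itemize}

The transfers can be carried out as follows. Any given exchange is achieved by
fewer than $N$ plain moves and one exchange move. So for $i<M$ the path $P_i$ is
completed within $6d(m+1)\le n^4$ register steps, and plain moves finish the
route. For $i=M$, first make plain moves until the number of remaining register
steps is a multiple of $\mu$. A \emph{lap} of $N$ plain moves restores the
pattern and makes $\mu$ register steps. Replacing two of its moves by one
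exchange move transposes any two prescribed adjacent, distinct letters of the
pattern. At most $N^2$ such laps produce the initial pattern, and plain laps
finish the route. At that point the pattern and the register both have their
initial values, so the sequence closes up.

\begin{lemma}\label{lem:code}
The permutations visited form a Gray code with minimum Kendall distance at least
$d$ and size at least $|\cX|\,m!/(n^{22}V)$.
\end{lemma}
\begin{proof}
Attach each visited permutation to the traversal of an edge of $D$ during which
it is produced. Suppose that $\pi$ and $\sigma$ are visited at different times
and that $d_K(\pi,\sigma)<d$. Their registers are also at distance less than
$d$. By (Q1), their edges are equal or have a common endpoint. We claim that
their traversals are the same, or are consecutive in time.

Suppose first that they belong to stays $i$ and $i'$. Both are regular, so
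Lemma~\ref{lem:proj} gives $\partial(x_i,x_{i'})<d$, and hence $i=i'$. A stay
follows a simple path in $D$, so the claim holds.

Otherwise one of them, say $\pi$, belongs to a transfer $i$. Then the edge of
$\sigma$ is one of the three edges of the return path of color $\kappa_i$. So
$\sigma$ is produced during transfer $i'$, or during the traversal just before or
just after it, for some $i'$ with $\kappa_{i'}=\kappa_i$. If this color is $K$,
then $i=i'=M$. If not, the necklaces of $\pi$ and $\sigma$ lie on $P_i$ and
$P_{i'}$, and by Lemma~\ref{lem:proj} they are at distance at most $d+1$. By the
choice of the colors, again $i=i'$. This proves the claim.

Let $j\ge1$ be the number of pushes between $\pi$ and $\sigma$ within these
traversals, and put $p=n-c-1$. If $j<p$, then (P1) and Lemma~\ref{lem:lag} give
$d_K(\pi,\sigma)\ge n-c-2\ge d$. If $j\ge p$, then the first $p-1$ pushes move
distinct labels, and at least $p-1-q=m-c-2\ge m/2$ of these are register labels.
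By (Q2), the registers of $\pi$ and $\sigma$ are then at distance at least $d$.
Both cases are contradictions.

Finally, each stay traverses at least $L-2K\ge m!/(n^{22}V)$ edges.
\end{proof}

It remains to choose the parameters.

\begin{theorem}\label{thm:kendall}
The following hold for all sufficiently large $n$, with absolute implied
constants.
\begin{itemize}
\item[(a)] If $2\le d\le10^{-4}n$, then
\[
\ln\frac{A_K(n,d)}{G_K(n,d)}=O\Bigl(\sqrt d\,\ln n+d\ln\ln\frac nd\Bigr),
\]
and this is achieved by a Gray code that uses only $t_{n-2}$, $t_{n-1}$ and
$t_n$.
\item[(b)] If $2\le d\le n-502$ and $s=\min\{n-d,\ln n\}$, then
\[
\ln\frac{A_K(n,d)}{G_K(n,d)}=O\Bigl(\frac{n\ln s}{\sqrt s}\Bigr).
\]
\end{itemize}
Consequently, if $d\to\infty$ and $n-d\to\infty$, then
$\ln(n!/G_K(n,d))=(1+o(1))\ln(n!/A_K(n,d))$.
\end{theorem}
\begin{proof}
(a) Put $h=\ln(en/d)$, $m=\lceil100dh\rceil$ and $c=1$. Then~\eqref{eq:par}
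holds, and $d\le q/2$. We have
\[
n\le e^{dh},\qquad V\le(300h)^d\le e^{6dh},\qquad(3n/d)^{28d}\le e^{31dh}.
\]
Since $2^{m/2}\ge e^{34dh}$ and $m!\ge e^{100dh}$, the
conditions~\eqref{eq:cond} hold. Lemma~\ref{lem:neck}(b), Lemma~\ref{lem:code}
and (F2) give
\[
G_K(n,d)\ge\frac{A_K(n-1,d)}{(m-1)!\,n^2H}\cdot\frac{m!}{n^{22}V}
\ge\frac{A_K(n,d)}{n^{25}HV}.
\]
Here $\ln H=O(\sqrt d\ln n)$ and $\ln V=O(d\ln h)$. The statement about the
pushes is (P1).

(b) Put $c=\lfloor s\rfloor-2\ge500$ and $m=\lceil11n/\sqrt c\,\rceil$.
Then~\eqref{eq:par} holds, and $V\le(2en/m)^m\le(\sqrt c/2)^m$. Since
$m\ge n/\sqrt{\ln n}$, we have $2^m\ge n^{21}$, which gives the first condition
in~\eqref{eq:cond}. In the second condition the right-hand side is $e^{O(n)}$,
while $\ln m!=\Omega(n\sqrt{\ln n})$. Lemma~\ref{lem:neck}(a),
Lemma~\ref{lem:code} and (F2) give
\[
G_K(n,d)\ge\frac{A_K(q,d)}{H}\cdot\frac{m!}{n^{22}V}
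\ge\frac{A_K(n,d)}{\binom nm\,n^{22}HV}.
\]
Both $\binom nm$ and $V$ are at most $c^{m/2}$, and $\ln H=O(\sqrt n\ln n)$. The
bound follows.

For the last statement, we may pass to a subsequence and assume that $d/n$
converges. If the limit is zero, then the bound in (a) is $o(d\ln(en/d))$,
because $d\to\infty$. If the limit is positive, then the bound in (b) is $o(d)$,
because $s\to\infty$. In both cases (F3) completes the proof.
\end{proof}

Known bounds for unrestricted codes now become bounds for Gray codes.

\begin{cor}
If $k\to\infty$ and $k=n^{o(1)}$, then the least redundancy of a Gray code that
corrects $k$ Kendall errors is $(1+o(1))k\ln n$. For every fixed $0<\delta<1$
there are Gray codes with minimum Kendall distance at least $\delta n$ and
redundancy at most
$\bigl((1+\delta)\ln(1+\delta)-\delta\ln\delta+o(1)\bigr)n$.
\end{cor}
\begin{proof}
Barg and Mazumdar~\cite{BaMa} proved that if $n-2$ is a prime power, then
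\[
A_K(n,2k+1)\ge\frac{n!\,(n-3)}{k(k+2)\bigl((n-2)^{k+1}-1\bigr)}.
\]
By (F2), applied with a suitable length between $n$ and $2n$, the optimal
redundancy is at most $(1+o(1))k\ln n$ for every $n$. Sphere packing, as in
(F3), gives the matching lower bound. For the second statement, (F1) and the
greedy algorithm give $A_K(n,d)\ge n!/\binom{n+d}{d}$. In both cases apply
Theorem~\ref{thm:kendall}.
\end{proof}

\section{A Construction for the $\ell_\infty$-Metric}\label{sec:infty}

In this section we first show that a code whose codewords are linked by small
changes can be turned into a Gray code. We then show that some nearly optimal
code has this property.

A \emph{word} is now a sequence of distinct labels from $\{1,\dots,n\}$, and
words of equal length are compared by $d_\infty$. A set of words of equal length
is \emph{locally connected} if any two of its members are joined by a chain of
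members in which consecutive words differ in at most $(\ln n)^2$ positions. Put
$r=\lceil n^{2/3}\rceil$, and assume that $n$ is large.

\begin{lemma}\label{lem:local}
Let $d\le n-2r$. Let $\cC$ be a locally connected set of at least three words,
with labels in $\{r+1,\dots,n-r\}$ and minimum distance at least $d$. Then
$G_\infty(n,d)\ge|\cC|$.
\end{lemma}
\begin{proof}
Call the labels $1,\dots,r$ \emph{low} and the labels $n-r+1,\dots,n$
\emph{high}. A low label and a high label differ by more than $d$. By Sekanina's
theorem, we can order $\cC$ cyclically as $x_1,\dots,x_M$ so that the set $J_i$
of positions in which $x_i$ and $x_{i+1}$ differ has size at most $3(\ln n)^2$.

Let $b=\lceil\sqrt n\,\rceil$, and let $W$ be the length of the words of $\cC$
plus $5b$. Then $W\le n$. We define a cyclic sequence of $2M$ \emph{laps}. Each
lap is a word with $W$ \emph{slots}, which are used as follows.
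\begin{itemize}
\item \emph{Marker.} The slots $1,\dots,b$ hold fixed low labels. The slots
$b+1,2b+1,\dots$, up to $W$, hold fixed high labels. The differences between a
high marker slot and a low one include all the integers from $1$ to $W/2$.
\item \emph{Two tag fields.} Each consists of $O(\ln^3n)$ slots. One lies in the
first half of the lap and one in the second half. Each tag slot has its own low
label and its own high label, and it stores a bit by holding one of the two.
\item \emph{Data.} In lap $2i-1$ the data slots hold $x_i$. In lap $2i$ they hold
$x_i$ with the entries in $J_i$ replaced by low labels that are reserved for
this purpose.
\item The remaining slots hold fixed low labels.
\end{itemize}
The marker takes at most $2b$ slots, so there is room for the tag fields. Only
$O(\sqrt n)$ low and high labels are needed, so those used for different purposes
can be taken to be distinct.

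Consider the laps $\ell$ and $\ell+1$. The odd one holds a codeword $x$, and the
even one agrees with it outside one of the sets $J=J_i$. Let $\tau_\ell$ encode
the parity of $\ell$, the set $J$, and the entries of $x$ in $J$. This takes
$O(\ln^3n)$ bits. Write $\tau_\ell$ in the second tag field of lap $\ell$ and in
the first tag field of lap $\ell+1$.

A label that occurs in two consecutive laps occupies the same slot in both.
Hence any $W$ consecutive terms of the concatenated laps are distinct. Push these
terms to the top one after another. After one pass through all the laps, the
resulting sequence of permutations is periodic. The first $W$ entries of each
permutation are the last $W$ terms pushed, in reverse order. So it suffices to
show that two windows of $W$ consecutive terms at distance less than $d$ are the
same window.

If the windows end at different slots, then in some position one of them has a
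low marker label and the other has a high one. So they end at the same slot. One
window consists of a suffix of lap $\ell$ and a prefix of lap $\ell+1$, and the
other consists of the same parts of laps $\ell'$ and $\ell'+1$. Either the suffix
contains the second tag field, or the prefix contains the first. Hence
$\tau_\ell=\tau_{\ell'}$. So $\ell$ and $\ell'$ have the same parity and the same
set $J$, and their codewords $x$ and $x'$ agree in $J$. Outside $J$ the windows
show the entries of $x$ and $x'$. Thus $d_\infty(x,x')<d$, which gives $x=x'$ and
$\ell=\ell'$.
\end{proof}

The next lemma bounds the cost of giving up some labels.

\begin{lemma}\label{lem:short}
For $1\le j<n$ we have
$A_\infty(n,d)\le\binom nj\lceil j/d\rceil^{\,j}A_\infty(n-j,d)$.
\end{lemma}
\begin{proof}
Divide the $j$ largest labels into $\lceil j/d\rceil$ intervals of at most $d$
labels each. Classify the codewords by the positions of these labels and by the
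interval that appears in each of these positions. Within a class, the other
entries form a code with minimum distance at least $d$.
\end{proof}

\begin{theorem}\label{thm:infty}
As $n\to\infty$,
\[
\max_{1\le d\le n-1}\ \frac1n\ln\frac{A_\infty(n,d)}{G_\infty(n,d)}\to0 .
\]
\end{theorem}
\begin{proof}
It suffices to show that every sequence of pairs $(n,d)$ with $n\to\infty$ has a
subsequence along which the normalized logarithm tends to zero. So assume that
$d/n\to\delta\in[0,1]$. Let
$\eta(\varepsilon)=-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)$.
Note that $G_\infty(n,d)\ge2$, as is seen by applying $t_2$ to $[1,n,\dots]$.

\emph{Case 1: $\delta=1$.} Lemma~\ref{lem:short} with $j=n-d$ gives
$A_\infty(n,d)\le\binom n{n-d}=e^{o(n)}$, and there is nothing more to prove.

\emph{Case 2: $0<\delta<1$.} Since $A_\infty(n,d)\le\lceil n/d\rceil^n$, we may
assume that $\frac1n\ln A_\infty(n,d)$ converges to some $R$. If $R=0$ we are
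done, so let $R>0$. Fix $0<\varepsilon<\delta/2$ with
$\eta(\varepsilon)+\varepsilon<R$. Take one pair $(n_1,d_0)$ far out in the
sequence, and apply Lemma~\ref{lem:short} to it with
$j=\lceil\varepsilon n_1\rceil\le d_0$. We obtain a fixed code $C_0$ of length
$n_0=n_1-j$ and minimum distance at least $d_0$, such that
\[
d_0/n_0>\delta\qquad\text{and}\qquad
\ln|C_0|\ge(R-\eta(\varepsilon)-\varepsilon)\,n_0 .
\]
For large $n$ put $k=\lfloor(n-2r)/n_0\rfloor$. Let $\cC$ consist of all
concatenations of $k$ codewords of $C_0$, where the label $v$ of the $i$th
codeword is replaced by $r+(v-1)k+i$. This set has minimum distance at least
$kd_0\ge d$. It is locally connected, since we can change one of the $k$
codewords at a time. Lemma~\ref{lem:local} gives
$\liminf\frac1n\ln G_\infty(n,d)\ge R-\eta(\varepsilon)-\varepsilon$, and
$\varepsilon$ is arbitrarily small.

\emph{Case 3: $\delta=0$.} Fix $0<\varepsilon<1/2$, and put
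$k=\lfloor\varepsilon n/d\rfloor$, $m=kd$ and $q=n-m-4r$. Then $k\to\infty$.
Split the labels $2r+1,\dots,n-2r$ into two intervals, of lengths $q$ and $m$.
The words we construct have three parts $(x,y,z)$.
\begin{itemize}
\item The part $x$ is a permutation of the first interval. Let $C$ be a largest
code of such permutations with minimum distance at least $d$.
\item The part $y$ is a permutation of the second interval in which every
position has a prescribed residue modulo $d$, each residue being prescribed $k$
times. The set $Y$ of these has minimum distance at least $d$ and size
$(k!)^d\ge(k/e)^m$. It is connected by transpositions.
\item The part $z$ is a counter with values $0,\dots,n^2$, written in binary.
Each bit has its own label in $\{r+1,\dots,2r\}$ and its own label in
$\{n-2r+1,\dots,n-r\}$, and holds one of the two. Different values of $z$ are at
distance at least $d$.
\end{itemize}

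Join two members of $C$ by an edge if their distance is at most $2d-1$. Every
permutation of the first interval is within distance $d-1$ of $C$, and any two
are joined by a sequence of swaps of consecutive labels. Hence this graph is
connected. For each edge $f=\{x,x'\}$ choose a sequence
$x=x^0,x^1,\dots,x^\ell=x'$ as follows. Repeatedly swap two consecutive labels
whose positions have their entries in the opposite order in $x'$. Each pair of
positions is used at most once, so $\ell<n^2$. A pair is used only if its entries
are ordered differently in $x$ and $x'$, and then its entries in $x$ differ by
less than $4d$. So each position is used at most $8d$ times, and
$d_\infty(x,x^i)\le8d$ for all $i$.

Say that two edges conflict if their sequences come within distance less than
$d$. If an edge conflicts with $f$, then both its endpoints are within distance
$19d$ of $x$. At most $39^n$ members of $C$ are that close to $x$, since in each
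position the possible labels are covered by $39$ intervals of $d$ labels. For
large $n$ we have $|Y|>39^{2n}$. We can therefore assign to each edge $f$ a tag
$y_f\in Y$ so that distinct conflicting edges have different tags.

Let $\cC$ consist of the words $(x,y,0)$ for all $x\in C$ and $y\in Y$, together
with the words $(x^i,y_f,i+1)$ for every edge $f$ and every term $x^i$ of its
sequence. Two words with different $y$ or different $z$ are at distance at least
$d$. If two distinct words agree in both $y$ and $z$, then their first parts are
either distinct members of $C$ or terms of the sequences of two edges that do not
conflict. Hence $\cC$ has minimum distance at least $d$. It is locally connected:
the part $y$ can be changed by transpositions while $z=0$, and the words of the
edge $f=\{x,x'\}$ lead from $(x,y_f,0)$ to $(x',y_f,0)$. Lemma~\ref{lem:local}
gives
\[
G_\infty(n,d)\ge A_\infty(q,d)\,(k/e)^m .
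\]
Now apply Lemma~\ref{lem:short} with $j=m+4r$, for which
$\lceil j/d\rceil\le2k$. We obtain
\[
\frac{A_\infty(n,d)}{G_\infty(n,d)}\le\binom nj(2e)^m(2k)^{4r}
\le e^{(\eta(\varepsilon)+2\varepsilon+o(1))n}.
\]
Since $\varepsilon$ is arbitrarily small, the proof is complete.
\end{proof}

For $d\ge2$, a code contains at most one permutation from each orbit of the group
generated by the label swaps $(1\,2),(3\,4),\dots$, so its redundancy is at least
$\lfloor n/2\rfloor\ln2$. Thus we obtain the following.

\begin{cor}
Uniformly for $2\le d\le n-1$, we have
$\ln(n!/G_\infty(n,d))=(1+o(1))\ln(n!/A_\infty(n,d))$. Moreover, for every
$0<\delta<1$,
\[
\limsup_{n\to\infty}\frac1n\ln G_\infty(n,\lceil\delta n\rceil)
=\limsup_{n\to\infty}\frac1n\ln A_\infty(n,\lceil\delta n\rceil).
\]
\end{cor}

\section{Conclusions and Future Research}\label{sec:conc}

We have shown that Gray codes for rank modulation attain asymptotically the
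redundancy of the best unrestricted codes. This holds at every distance in the
$\ell_\infty$-metric, and in the Kendall's $\tau$-metric whenever $d$ and $n-d$
both tend to infinity. In these ranges, the search for large error-correcting
Gray codes reduces to the search for large error-correcting codes. The following
problems remain.
\begin{enumerate}
\item Is $G_K(n,d)=(1-o(1))A_K(n,d)$ for every fixed $d\ge3$, as it is for $d=2$?
\item Determine the growth of $G_K(n,n-j)$ for fixed $j\ge2$.
\item Replace Lemma~\ref{lem:route} by an explicit construction. Given a code with
efficient encoding and decoding, can the resulting Gray code have efficient
successor, ranking and decoding algorithms?
\item Prove the analogue of Theorem~\ref{thm:infty} when the
$\ell_\infty$-distance is measured between the inverse permutations.
\end{enumerate}

\end{document}
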